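# A Continuous Linear Finite Element Method for Kirchhoff Plates on Surfaces without Angle Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a continuous linear finite element method for the Kirchhoff plate on a curved surface with free, clamped or simply supported edges. It has one unknown per vertex and the stencil of the squared cotangent Laplacian. The Hessian energy at a vertex is built from a mixed area and is nonnegative by Minkowski's inequality, so no gradient recovery, interior penalty or stabilization is needed. We prove a discrete $H^2$ Poincaré inequality and an optimal $H^1$ error estimate on Delaunay meshes, with no condition on angles, valences or grading. The mesh enters the estimates only through its largest circumradius and a bound for its discrete Gauss curvature. In the plane, the estimates hold uniformly over all sufficiently dense point sets.

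## 1. Introduction

Fourth-order equations on curved surfaces describe thin plates, phase separation and surface flows. Following Dziuk [8], one usually solves them on a triangulated approximation of the surface. Convergent schemes include an interior penalty method [14], a Hellan–Herrmann–Johnson method [23], and recent nonconforming and reconstructed-Laplacian methods [9, 24]. These use more unknowns than the vertex values, and their analysis assumes shape regularity. For the planar Morley element, that assumption has been weakened to the maximum angle condition [11].

Continuous linear elements are cheaper, but they have no second derivatives. Guo, Zhang and Zou [10] differentiate a recovered gradient and postulate a discrete Poincaré inequality. Cai, Guo and Zhang [2] treat the biharmonic equation on closed surfaces and replace the postulate by a stabilization. Their error estimates require the averaged gradient to be second-order accurate, which restricts the mesh. The question behind both papers is whether vertex values alone can give a simple, stable and convergent method on unstructured meshes.

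For the energy $\int(\Delta u)^2$, squaring the discrete Laplacian works [20, 21]. A free edge, however, requires the full Hessian, since every harmonic function has zero Laplacian energy. Vertex-based plate energies have a long history in engineering [18]. Davini and Pitacco [7] used generalized mean and Gaussian curvatures of piecewise linear functions and proved convergence for simply supported planar plates. An extension to more general boundary conditions in [5] was conditional on a conjecture. Stein, Jacobson, Wardetzky and Grinspun [22] proposed a vertex-based Hessian energy with free edges on curved surfaces, and observed convergence experimentally under regularity conditions on the mesh.

In this paper, we give a vertex-based method for the full plate energy and prove that, on smooth domains,
$$\|u-u_h\|_{H^1}\le C(1+\kappa)\,h\,\|l\|_{(H^1)'} .$$
Here $l$ is the load, $h$ bounds the circumradii of a Delaunay mesh, and $\kappa$ bounds its angle defects per unit area. The constant $C$ does not depend on the mesh. In the plane $\kappa=0$, so the vertices may be arbitrarily clustered and the triangles arbitrarily degenerate. On curved surfaces, $\kappa$ is bounded for all shape-regular Delaunay meshes, however graded. The eigenvalues converge at the same rate, and with free edges the method converges on every Lipschitz domain.

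The result rests on three steps. First, we flatten each vertex patch and subtract a mixed area from the squared Laplacian. The resulting form is nonnegative, and the flattening produces the curvature term of Bochner's formula. Second, we prove that these forms control the distributional Hessian up to the boundary, with a constant independent of the mesh. This is the discrete Poincaré inequality. Third, we show that the mixed areas, although not pointwise consistent, form a discrete null Lagrangian. Their errors cancel except in a boundary strip, where nonnegativity controls them. All geometric errors are estimated by cancellation around each triangle, so no inverse inequality on a triangle is used.

Several ingredients are known. The signature of the mixed area form is classical; see Izmestiev [12]. The combination of a squared cotangent Laplacian, Voronoi areas and a discrete Gauss curvature is used in [16], and angle rescaling is used in [19]. The area of the gradient polygon appears as a vertex residual in the discrete Miranda–Talenti estimates of [9]. Negative norms were used for nonconforming approximations in [6].

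The paper is organized as follows. Section 2 fixes the setting, and Section 3 defines the method. Section 4 proves stability and Section 5 the error estimates. Section 6 gives examples, and Section 7 concludes.

## 2. Notation and setting

### 2.1. Surfaces and differential operators on surfaces

Let $S\subset\mathbb R^3$ be a closed, connected, oriented $C^\infty$ surface. To include planar domains, we also allow a flat torus $S=\mathbb T^2\times\{0\}\subset\mathbb T^2\times\mathbb R$. Let $d$ be the signed distance to $S$, $p$ the closest point map, $\mathbf n$ the gradient of $d$, and $\mathbf P=\mathbf I-\mathbf n\otimes\mathbf n$. We write $\nabla_S$, $\nabla_S^2$, $\Delta_S$ and $K$ for the tangential gradient, the covariant Hessian, the Laplace–Beltrami operator and the Gauss curvature.

The norm and seminorm of $H^k(X)$ are $\|\cdot\|_{k,X}$ and $|\cdot|_{k,X}$, with $X$ omitted when $X=S$. The mean of $g$ over $X$ is $\langle g\rangle_X$.

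For a symmetric tangential tensor $\Sigma$, put $\operatorname{cof}\Sigma=(\operatorname{tr}\Sigma)\mathbf P-\Sigma$, and define
$$\mathfrak B(\varphi;u,v)=\int_S(\operatorname{cof}\nabla_S^2\varphi)\nabla_Su\cdot\nabla_Sv .$$
Since $\operatorname{div}_S\operatorname{cof}\nabla_S^2\varphi=-K\nabla_S\varphi$, integration by parts gives
$$\mathfrak B(\varphi;u,v)=-\int_Sv\,(\Delta_S\varphi\,\Delta_Su-\nabla_S^2\varphi:\nabla_S^2u-K\nabla_S\varphi\cdot\nabla_Su).$$
Hence, for smooth $\varphi$, $u\in H^2(S)$ and $v\in H^1(S)$,
$$\mathfrak B(\varphi;u,v)=\mathfrak B(u;\varphi,v).\tag{2.1}$$
For $u,v\in H^2(S)$, we obtain Bochner's formula
$$\int_S\varphi\,(\Delta_Su\,\Delta_Sv-\nabla_S^2u:\nabla_S^2v)=-\mathfrak B(\varphi;u,v)+\int_S\varphi K\,\nabla_Su\cdot\nabla_Sv.\tag{2.2}$$

### 2.2. Model equations

Let $D\subset S$ be a Lipschitz domain, possibly $D=S$. Fix a positive stiffness $\beta\in C^\infty(S)$ and a Poisson ratio $\nu\in(-1,1)$. Given $l\in H^1(D)'$, with norm $\|l\|$, the plate problem with free edges asks for $u\in H^2(D)$ such that
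$$a(u,v):=\int_D\beta\big[(1-\nu)\nabla_S^2u:\nabla_S^2v+\nu\,\Delta_Su\,\Delta_Sv\big]+\int_Duv=l(v)\quad\forall v\in H^2(D).\tag{2.3}$$
The form $a$ is coercive. Other lower-order terms and boundary conditions are treated in Corollary 5.8 and Theorem 5.9.

We call $D$ *smooth* if $\partial D$ is $C^\infty$ or empty. In that case, elliptic regularity [15] gives
$$\|u\|_{3,D}\lesssim\|l\|,\qquad\text{and}\qquad\|u\|_{4,D}\lesssim\|f\|_{0,D}\ \text{ if } l=(f,\cdot)_D.\tag{2.4}$$
Throughout, the constants in $\lesssim$ and $O(\cdot)$ depend only on $S$, $D$, $\beta$ and $\nu$. Sobolev functions on $D$ are extended to $S$ by a fixed extension operator.

Let $\Gamma_s=\{x\in S:\operatorname{dist}(x,\partial D)<s\}$, which is empty if $D=S$. We will often use the standard inequality
$$\|y\|_{0,\Gamma_s}\lesssim s^{1/2}\|y\|_1.\tag{2.5}$$

### 2.3. Discrete surface

Let $S_h$ be a polyhedron with triangular faces $\tau\in\mathcal T_h$, edges $E\in\mathcal E_h$ and vertices $P\in\mathcal N_h\subset S$, such that $p:S_h\to S$ is a homeomorphism. We identify functions and sets on $S_h$ and $S$ through $p$. The mesh need not fit $\partial D$.

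Let $c_\tau$ and $R_\tau$ be the circumcenter and circumradius of $\tau$, and let $h\ge\max_\tau R_\tau$. We assume that the mesh is Delaunay:
$$\mu_E:=\tfrac14|E|^2(\cot\theta_E^++\cot\theta_E^-)\ge0\quad\forall E\in\mathcal E_h,\tag{2.6}$$
where $\theta_E^\pm$ are the angles opposite $E$.

For a vertex $P$, let $\Omega_P$ be its element patch and $A_P=\frac12\sum_{E\ni P}\mu_E$ its Voronoi area. The angle defect $K_P$ is $2\pi$ minus the sum of the angles at $P$. Set
$$\kappa=\max_{P}\frac{|K_P|}{\min\{A_P,|\Omega_P|\}},\qquad\rho=(1+\kappa)h.\tag{2.7}$$
Our only further assumption is that $\rho\le\rho_0$, where $\rho_0>0$ depends on $S$, $D$, $\beta$ and $\nu$.

Let $\mathcal V_h$ be the space of continuous piecewise linear functions on $S_h$, with nodal basis $\phi_P$ and interpolation operator $I_h$. On a face, $\nabla$ is the gradient in its plane. On every triangle [13],
$$\|v-I_hv\|_{L^q(\tau)}+R_\tau\|\nabla(v-I_hv)\|_{L^q(\tau)}\lesssim R_\tau^2\|\nabla^2v\|_{L^q(\tau)},\qquad q=2,\infty.\tag{2.8}$$
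Apply this to $d$, for which $I_hd=0$. With a suitable sign of the face normal $\mathbf n_\tau$, we get
$$|d|\lesssim R_\tau^2,\qquad|\mathbf n-\mathbf n_\tau|\lesssim R_\tau\qquad\text{on }\tau.\tag{2.9}$$
Thus $p|_\tau$ preserves orientation and distorts the metric by $O(h^2)$, and lifted faces have diameter at most $3h$. In upper bounds, we do not distinguish between $L^2$ and $H^1$ norms on $S$ and on $S_h$.

If $x_E$ is the vertex of $\tau$ opposite $E$, the divergence theorem gives
$$\langle g\rangle_E=\langle g\rangle_\tau+\tfrac12\langle(x-x_E)\cdot\nabla g\rangle_\tau .$$
For two edges $E,E'$ of $\tau$ enclosing the angle $\theta$, we have $|x_E-x_{E'}|=2R_\tau\sin\theta$. Therefore
$$|\langle g\rangle_E|\le\langle|g|+R_\tau|\nabla g|\rangle_\tau,\qquad|\langle g\rangle_E-\langle g\rangle_{E'}|\le R_\tau\sin\theta\,\langle|\nabla g|\rangle_\tau.\tag{2.10}$$

Let $t$ be the counterclockwise unit tangent of $\partial\tau$ and $\mathbf n_E=t\times\mathbf n_\tau$ the outward conormal. The cotangent formula reads
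$$\sum_E\mu_E(\partial_tv)^2=\tfrac12|v|_{1,S_h}^2,\qquad v\in\mathcal V_h.\tag{2.11}$$
Taking $v=\phi_P$ shows that $A_P>0$.

**Lemma 2.1.** *The function $b_h|_\tau=\frac12(R_\tau^2-|x-c_\tau|^2)$ is continuous, with $|b_h|\le h^2$ and $|\nabla b_h|\le h$. For Lipschitz $g$,*
$$\sum_E\mu_E\langle g\rangle_E=\int_{S_h}g-\frac12\int_{S_h}\nabla b_h\cdot\nabla g.\tag{2.12}$$
*If $v\in\mathcal V_h$ and $X'$ is the $6h$-neighborhood of $X\subset S$, then*
$$\sum_{P\in X}A_Pv(P)^2\lesssim\|v\|_{0,X'}^2+h\|v\|_1^2.\tag{2.13}$$

*Proof.* On an edge with arclength $s$, we have $b_h=\frac12s(|E|-s)$ from both sides. On $\tau$, we have $\Delta b_h=-2$ and $\nabla b_h\cdot\mathbf n_E=-\frac12|E|\cot\theta_E$. Green's formula gives (2.12).

Let $\eta\ge0$ be a cutoff that equals one within distance $3h$ of $X$, is supported in $X'$, and satisfies $\eta+h|\nabla\eta|\lesssim1$. The left side of (2.13) is at most $3\sum_E\mu_E\langle\eta v^2\rangle_E$. Now apply (2.12). ∎

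To compare conormals, put $\mathbf a=\mathbf n_\tau-\mathbf n$. For $t$ in the plane of $\tau$, define
$$Z_\tau t=\mathbf P(t\times\mathbf a)=-(t\cdot\mathbf a)\,\mathbf n\times\mathbf a-\tfrac12|\mathbf a|^2\,t\times\mathbf n .$$
This is quadratic in $\mathbf a$, so
$$\mathbf P\mathbf n_E=t\times\mathbf n+Z_\tau t,\qquad|Z_\tau|\lesssim R_\tau^2,\qquad|\nabla Z_\tau|\lesssim R_\tau.\tag{2.14}$$
For a function $F(x,t)$ of $x\in\tau$ and a unit vector $t$ in the plane of $\tau$, let $|F|_*(x)$ be its $C^2$ norm with respect to the direction of $t$.

**Lemma 2.2.** *If $F$ is smooth and odd in $t$, then*
$$\Big|\int_{\partial\tau}F(x,t)\Big|\lesssim\int_\tau\big(|\nabla F|_*+R_\tau^{-1}|F|_*\big).\tag{2.15}$$
*Let $Y(x,t)$ be a vector field that is smooth on each face, orthogonal to $\mathbf n$, and even in $t$. Suppose that, when $t$ is tangent to an edge, $Y$ has the same value on that edge from both sides. Then*
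$$\Big|\sum_\tau\int_{\partial\tau}Y\cdot\mathbf n_E\Big|\lesssim\sum_\tau\int_\tau\big(h|Y|_*+h^2|\nabla Y|_*\big).\tag{2.16}$$

*Proof.* Let $E_0$ be the longest edge, $t_0$ its direction, and $\alpha$ the angle from $t_0$ to $t$. Set $X(x)=F(x,t_0)t_0+\partial_\alpha F(x,t_0)\,\mathbf n_\tau\times t_0$. Taylor's theorem and oddness give $|F-X\cdot t|\lesssim|F|_*\sin^2\alpha$. By Stokes' theorem, $|\int_{\partial\tau}X\cdot t|\lesssim\int_\tau|\nabla F|_*$.

For an edge $E\ne E_0$, we have $|E||\sin\alpha|=2|\tau|/|E_0|$ and $|\sin\alpha|\le|E_0|/(2R_\tau)$. Hence $|E|\sin^2\alpha\le|\tau|/R_\tau$, and (2.10) applied to $|F|_*$ proves (2.15).

The integrals of $Y\cdot(t\times\mathbf n)$ cancel between neighboring faces. Thus (2.16) follows from (2.14) and (2.15) with $F=Y\cdot Z_\tau t$. ∎

Finally, $\mathbf n_\tau\times\nabla y=(\nabla y\cdot\mathbf n_E)t-(\partial_ty)\mathbf n_E$ for a function $y$ on $\tau$. For any matrix $\Sigma$, this gives
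$$(\nabla y\cdot\mathbf n_E)\,\Sigma t\cdot t=\Sigma t\cdot(\mathbf n_\tau\times\nabla y)+\partial_ty\;\Sigma t\cdot\mathbf n_E.\tag{2.17}$$

## 3. A mixed area based linear surface finite element method

Fix a vertex $P$, with neighbors $P_j$ in cyclic order. Let $E_j=PP_j$ have length $r_j$. Let $\tau_j$ be the face between $E_j$ and $E_{j+1}$, with angle $\theta_j$ at $P$. A continuous piecewise linear function $v$ on $\Omega_P$ has *slopes* $v_j=(v(P_j)-v(P))/r_j$. Define
$$m_P(u,v)=\sum_j\frac{u_jv_{j+1}+u_{j+1}v_j-(u_jv_j+u_{j+1}v_{j+1})\cos\theta_j}{\sin\theta_j}.\tag{3.1}$$
On a flat patch, $\frac12m_P(v,v)$ is the signed area of the polygon with vertices $\nabla v|_{\tau_j}$.

Let $J_E(u)$ be the sum of the two outward conormal derivatives of $u$ on $E$. In intrinsic polar coordinates, write $u-u(P)=rU(\theta)$ and $v-v(P)=rV(\theta)$. Since $U''+U=0$ on each face,
$$m_P(u,v)=-\sum_jv_jJ_{E_j}(u)=\int_0^{2\pi-K_P}(UV-U'V')\,d\theta.\tag{3.2}$$

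Let $q_P$ interpolate $\frac12|x-P|^2$ on $\Omega_P$. Its slopes are $r_j/2$, and its gradient on $\tau$ is $c_\tau-P$. Hence $J_{E_j}(q_P)=-2\mu_{E_j}/r_j$, and
$$m_P(v,q_P)=\sum_j\frac{2\mu_{E_j}v_j}{r_j}=-\int_{S_h}\nabla v\cdot\nabla\phi_P=:L_Pv,\qquad m_P(q_P,q_P)=2A_P.\tag{3.3}$$

We flatten the patch by distributing its angle defect in proportion to area:
$$\tilde\theta_j=\theta_j+K_P\frac{|\tau_j|}{|\Omega_P|}.\tag{3.4}$$
Let $\tilde m_P$ be the form (3.1) with $\tilde\theta_j$ in place of $\theta_j$, and set
$$\tilde A_P=\tfrac12\tilde m_P(q_P,q_P),\qquad\Delta_Pv=\frac{\tilde m_P(v,q_P)}{\tilde A_P},\qquad H_P(u,v)=\tilde A_P\,\Delta_Pu\,\Delta_Pv-\tilde m_P(u,v).\tag{3.5}$$
The form $H_P$ is our discrete Hessian energy at $P$. It depends only on the edge lengths of $\Omega_P$.

Let $\mathcal N_D$ be the set of vertices of the faces that meet $D$, and put
$$a_h(u,v)=\sum_{P\in\mathcal N_D}\beta(P)\big[(1-\nu)H_P(u,v)+\nu\tilde A_P\,\Delta_Pu\,\Delta_Pv\big]+\int_Duv.$$
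The discrete problem is to find $u_h\in\mathcal V_h$ such that
$$a_h(u_h,v)=l(v)\qquad\forall v\in\mathcal V_h.\tag{3.6}$$
The unknowns are the vertex values in $D_h=\bigcup_{P\in\mathcal N_D}\Omega_P$; no other values enter. Two vertices are coupled only if they are at most two edges apart.

**Lemma 3.1.** *We have $0<\tilde\theta_j<\pi$ and*
$$\tilde m_P(u,v)-m_P(u,v)=\frac{K_P}{|\Omega_P|}\int_{\Omega_P}\big(\nabla u\cdot\nabla v+O(\kappa h^2)|\nabla u||\nabla v|\big).\tag{3.7}$$
*Consequently,*
$$|\tilde A_P-A_P|\lesssim\kappa h^2A_P,\qquad|\tilde A_P\Delta_Pv-L_Pv|\lesssim\kappa hA_P^{1/2}|v|_{1,\Omega_P}.\tag{3.8}$$

*Proof.* We have $|\tilde\theta_j-\theta_j|\le\kappa|\tau_j|\le2\kappa h^2\sin\theta_j$, which proves the first claim. The derivative of the $j$th term of (3.1) with respect to its angle $\theta$ is
$$\frac{(u_j+u_{j+1})(v_j+v_{j+1})}{2(1+\cos\theta)}+\frac{(u_j-u_{j+1})(v_j-v_{j+1})}{2(1-\cos\theta)}.$$
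At $\theta=\theta_j$, this equals $\nabla u\cdot\nabla v$ on $\tau_j$. The logarithmic derivatives of the denominators are bounded by $2/\sin\theta$. Both denominators therefore change by a factor $1+O(\kappa h^2)$ between $\theta_j$ and $\tilde\theta_j$, and integration gives (3.7).

For (3.8), use $|\nabla q_P|\le h$, $|K_P|\le\kappa A_P$ and $|K_P|\le\kappa(A_P|\Omega_P|)^{1/2}$. ∎

**Lemma 3.2.** *The form $H_P$ is positive semidefinite, and*
$$\tilde A_P(\Delta_Pv)^2\le2H_P(v,v),\qquad|\tilde m_P(u,v)|\le H_P(u,u)^{1/2}H_P(v,v)^{1/2}.\tag{3.9}$$
*If $H_P(v,v)=0$, then $v$ is affine on the flattened patch.*

*Proof.* We recall the classical proof of Minkowski's inequality. The flattened angles sum to $2\pi$. By (3.2) and Wirtinger's inequality, $\tilde m_P(y,y)\le0$ whenever the angular profile of $y$ has mean zero. Equality holds only for affine $y$.

Put $v^\circ=v-\frac12(\Delta_Pv)q_P$, so that $\tilde m_P(v^\circ,q_P)=0$. The profile of $q_P$ is positive, so the profile of $v^\circ+cq_P$ has mean zero for some $c$. Then $\tilde m_P(v^\circ,v^\circ)+2c^2\tilde A_P\le0$. Thus $\tilde m_P(v^\circ,v^\circ)\le0$, with equality only for affine $v^\circ$.

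All claims now follow from the Cauchy–Schwarz inequality and the identities
$$\tilde m_P(u,v)=\tfrac12\tilde A_P\Delta_Pu\,\Delta_Pv+\tilde m_P(u^\circ,v^\circ),\qquad H_P(u,v)=\tfrac12\tilde A_P\Delta_Pu\,\Delta_Pv-\tilde m_P(u^\circ,v^\circ).\quad∎$$

## 4. Stability analysis

Define the energy seminorm by
$$|\!|\!|v|\!|\!|^2=\sum_{P\in\mathcal N_D}H_P(v,v)+\|v\|_{0,D}^2 .$$
We first show that it controls the distributional Hessian of $v$.

**Lemma 4.1.** *Let $v\in\mathcal V_h$, and let $\Sigma$ be a smooth symmetric tangential tensor field with compact support in $D$. Then*
$$\Big|\int_S\nabla_Sv\cdot\operatorname{div}_S\operatorname{cof}\Sigma\Big|\lesssim\big(|\!|\!|v|\!|\!|+\rho|v|_{1,D}\big)\big(\|\Sigma\|_0+h\|\Sigma\|_1\big).\tag{4.1}$$

*Proof.* Regard $\Sigma$ as a $3\times3$ matrix field with $\Sigma\mathbf n=0$. Put $\sigma=|\Sigma|+h|\nabla_S\Sigma|$, where the gradient acts on the entries, and put $z_E=\langle\Sigma t\cdot t\rangle_E$. At a vertex $P$, write $z_j=z_{E_j}$, and let $y_P$ be a function on $\Omega_P$ with slopes $r_jz_j/2$. These slopes vanish unless $P\in\mathcal N_D$.

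*Step 1: the energy of $y_P$.* Unit vectors at an angle $\theta$ satisfy $|t\otimes t-t'\otimes t'|=\sqrt2\sin\theta$. Together with (2.10), this gives
$$|z_j|+\frac{|z_j-z_{j+1}|}{\sin\theta_j}\lesssim\langle\sigma\rangle_{\tau_j},\qquad|\nabla y_P|\lesssim h\langle\sigma\rangle_{\tau_j}\ \text{ on }\tau_j.\tag{4.2}$$
For the second bound, note that $y_P-z_jq_P$ has slopes $0$ and $r_{j+1}(z_{j+1}-z_j)/2$ on $\tau_j$.

From (3.1) and (3.3), we obtain the identities
$$L_Py_P=\sum_j\mu_{E_j}z_j,\qquad m_P(y_P,y_P)=\sum_j\mu_{E_j}z_j^2-\sum_j\frac{r_jr_{j+1}}{4\sin\theta_j}(z_j-z_{j+1})^2.$$
By (2.6), $(L_Py_P)^2\le2A_P\sum_j\mu_{E_j}z_j^2$. Since $r_jr_{j+1}\sin\theta_j=2|\tau_j|$, (4.2) gives $-m_P(y_P,y_P)\lesssim\|\sigma\|_{0,\Omega_P}^2$. Lemma 3.1 and (4.2) now yield
$$H_P(y_P,y_P)\lesssim\sum_j\mu_{E_j}z_j^2+\|\sigma\|_{0,\Omega_P}^2 .$$
Each face lies in three patches. Summing over $P$ and applying (2.12) to $|\Sigma|^2$, we find
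$$\sum_PH_P(y_P,y_P)\lesssim\|\sigma\|_0^2.$$

*Step 2: pairing with $v$.* Since $\nabla v$ is constant on each face, (4.2) implies $\int_\tau|\nabla v||\nabla y_P|\lesssim h\int_\tau|\nabla v|\sigma$. The function $\sigma$ is supported in $D$. Hence (3.7), (3.9) and Step 1 give
$$\Big|\sum_Pm_P(v,y_P)\Big|\lesssim\big(|\!|\!|v|\!|\!|+\kappa h|v|_{1,D}\big)\|\sigma\|_0.\tag{4.3}$$

*Step 3: identification of the sum.* By (3.2) and (2.17),
$$-\sum_Pm_P(v,y_P)=\sum_E|E|z_EJ_E(v)=\sum_\tau\int_{\partial\tau}\big(\Sigma t\cdot(\mathbf n_\tau\times\nabla v)+\partial_tv\;\Sigma t\cdot\mathbf n_E\big).$$
The second term contributes $O(h\int|\nabla v|\sigma)$, by (2.16) with $Y=(\nabla v\cdot t)\Sigma t$. Let $e_1,e_2$ be a positive orthonormal basis of $\tau$. By Stokes' theorem, the first term on $\tau$ equals
$$\int_\tau(\mathbf n_\tau\times\nabla v)\cdot\big((\partial_{e_1}\Sigma)e_2-(\partial_{e_2}\Sigma)e_1\big).$$
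Since $(\partial_e\Sigma)\mathbf n=-\Sigma\,\partial_e\mathbf n$, replacing each vector here by its projection under $\mathbf P$ changes the integrand by $O(h|\nabla v|\sigma)$. Moreover, $\mathbf Pe_1,\mathbf Pe_2$ are orthonormal up to $O(h^2)$, and $\mathbf P(\mathbf n_\tau\times\nabla v)=\mathbf n\times\nabla_Sv+O(h^2|\nabla v|)$. In an orthonormal frame of $S$, the integrand is exactly $\nabla_Sv\cdot\operatorname{div}_S\operatorname{cof}\Sigma$. Therefore
$$-\sum_Pm_P(v,y_P)=\int_S\nabla_Sv\cdot\operatorname{div}_S\operatorname{cof}\Sigma+O(h|v|_{1,D}\|\sigma\|_0).$$
With (4.3), this proves (4.1). ∎

We can now prove the discrete Poincaré inequality.

**Theorem 4.2.** *For every $v\in\mathcal V_h$, there is $\hat v\in H^2(S)$ such that*
$$\|v\|_{1,D}+\|\hat v\|_2+h^{-1}\|v-\hat v\|_{1,D}\lesssim|\!|\!|v|\!|\!|.\tag{4.4}$$

*Proof.* Put $M=|\!|\!|v|\!|\!|+\|v\|_{1,D}$. Cover $\overline D$ by finitely many charts, each of which meets $D$ in a coordinate domain $U$ that is star-shaped with respect to a ball. The Christoffel terms are bounded by $|v|_{1,D}$, so Lemma 4.1 gives
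$$|\langle\partial_i\partial_jv,\psi\rangle|\lesssim M(\|\psi\|_{0,U}+h\|\psi\|_{1,U})\qquad\forall\psi\in C_c^\infty(U).$$
By the Hahn–Banach theorem, $\nabla\partial_jv=F_j^0+F_j^1$ with $\|F_j^0\|_{L^2(U)}\lesssim M$ and $\|F_j^1\|_{H^{-1}(U)}\lesssim hM$.

The regularized Poincaré operator $\mathcal R$ of [4, Section 3] is bounded from $H^s(U)^2$ to $H^{s+1}(U)$ for all real $s$. It satisfies $\mathcal R\nabla y=y-\int\vartheta y$ for a fixed $\vartheta\in C_c^\infty(U)$. Applying it twice gives
$$v=\Big[c+\mathcal R\big(c_j+\mathcal RF_j^0\big)_{j=1,2}\Big]+\mathcal R\big(\mathcal RF_j^1\big)_{j=1,2},\qquad|c|+|c_j|\lesssim M.$$
The first part is $O(M)$ in $H^2(U)$, and the second is $O(hM)$ in $H^1(U)$. A fixed partition of unity and an extension give $\hat v$ with $\|\hat v\|_2+h^{-1}\|v-\hat v\|_{1,D}\lesssim M$.

For every $\epsilon>0$, Ehrling's inequality applied to $\hat v$ then gives
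$$\|v\|_{1,D}\le\epsilon M+C_\epsilon(\|v\|_{0,D}+hM).$$
Choosing first $\epsilon$ and then $\rho_0$ small yields $M\lesssim|\!|\!|v|\!|\!|$. ∎

**Corollary 4.3.** *We have $|\!|\!|v|\!|\!|^2\lesssim a_h(v,v)\lesssim|\!|\!|v|\!|\!|^2$. Problem (3.6) has a solution, which is unique on $D_h$, and $|\!|\!|u_h|\!|\!|\lesssim\|l\|$.*

*Proof.* The equivalence follows from (3.9) and $|\nu|<1$. If $|\!|\!|v|\!|\!|=0$, then $v$ vanishes on every face meeting $D$. For $P\in\mathcal N_D$, it is affine on the flattened patch and zero on one of its faces. Hence $v=0$ on $D_h$. The bound for $u_h$ follows from (4.4). ∎

## 5. Error estimate

### 5.1. Weak approximation of the mixed area

We need a discrete form of (2.2). Define
$$K_h=\sum_P\frac{K_P}{|\Omega_P|}\mathbf 1_{\Omega_P},\qquad\text{so that}\qquad|K_h|\le3\kappa.$$
Weak convergence of angle defects is known for shape-regular meshes [3]. The following proof uses a moving frame, as in [1], together with Lemma 2.2.

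**Lemma 5.1.** *For $G\in W^{1,1}(S)$, we have $\big|\int_S(K_h-K)G\big|\lesssim\rho\|G\|_{W^{1,1}}$.*

*Proof.* By a partition of unity, we may assume that $G$ is supported in a chart with a smooth unit tangent field $\xi$. Suppose first that $G$ is smooth. For unit $t$ in the plane of $\tau$, put
$$\alpha_\tau(x,t)=\arg\big(t\cdot\xi+i\,t\cdot(\mathbf n_\tau\times\xi)\big),\qquad\alpha(x,t)=\arg\big(t\cdot\xi+i\,t\cdot(\mathbf n\times\xi)\big).$$
The two imaginary parts differ by $\xi\cdot Z_\tau t$. Hence the small branch of $\gamma_\tau=\alpha_\tau-\alpha$ is even in $t$, with $|\gamma_\tau|_*\lesssim R_\tau^2$ and $|\nabla\gamma_\tau|_*\lesssim R_\tau$.

At a vertex $P$ of $\tau$, the value of $\gamma_\tau$ on the outgoing edge minus its value on the incoming edge is the angle of $p(\tau)$ minus the angle of $\tau$. The angles of the lifted faces sum to $2\pi$ at $P$. Therefore
$$\sum_PK_PG(P)=-\sum_\tau\int_{\partial\tau}\partial_t(G\gamma_\tau),$$
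where $\partial_t$ differentiates in $x$ along the edge.

The terms $G\,\partial_t\alpha$ cancel between neighboring faces. By (2.15), the terms $\gamma_\tau\partial_tG$ contribute $O(h\|G\|_{W^{1,1}}+h^2\|G\|_{W^{2,1}})$. The form $\mathrm d_x\alpha_\tau$ is closed and independent of $t$. It differs by $O(h)$ from the connection form $\varpi=-\mathrm d\xi\cdot(\mathbf n\times\xi)$, which satisfies $\mathrm d\varpi=K\,\mathrm{dA}$. Stokes' theorem gives
$$-\sum_\tau\int_{\partial\tau}G\,\mathrm d_x\alpha_\tau=-\int_S\mathrm dG\wedge\varpi+O(h\|G\|_{W^{1,1}}).$$
Thus
$$\Big|\sum_PK_PG(P)-\int_SKG\Big|\lesssim h\|G\|_{W^{1,1}}+h^2\|G\|_{W^{2,1}}.\tag{5.1}$$

For general $G$, its mollification $G_h$ at scale $h$ satisfies
$$h^{-1}\|G-G_h\|_{L^1}+h\|G_h\|_{W^{2,1}}+\int_S\sup_{B(x,3h)}|\nabla_SG_h|\,dx\lesssim\|G\|_{W^{1,1}}.$$
Replacing $G$ by $G_h$, and then $\langle G_h\rangle_{\Omega_P}$ by $G_h(P)$, costs $O(\rho\|G\|_{W^{1,1}})$. Now apply (5.1) to $G_h$. ∎

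**Lemma 5.2.** *For smooth $\varphi$, let $\varphi^*(x)=\sup_{B(x,3h)}\big(\rho|\varphi|+\rho|\nabla_S\varphi|+h^2|\nabla_S^2\varphi|\big)$. Then, for $u,v\in\mathcal V_h$,*
$$\Big|\sum_P\varphi(P)\tilde m_P(u,v)+\mathfrak B(\varphi;u,v)-\int_S\varphi K_h\nabla_Su\cdot\nabla_Sv\Big|\lesssim\int_S\varphi^*|\nabla u||\nabla v|.\tag{5.2}$$

*Proof.* Put $\varphi_I=I_h\varphi$. By (3.2),
$$\sum_P\varphi(P)m_P(u,v)=\sum_E|E|\,J_E(u)\,\partial_t\varphi_I\,\partial_tv.$$
The left side is symmetric in $u,v$, and the right side is symmetric in $\varphi_I,v$. The sum is therefore symmetric in all three functions, and equals
$$\sum_\tau\int_{\partial\tau}(\nabla\varphi_I\cdot\mathbf n_E)\,\partial_tu\,\partial_tv.$$

On each face, apply (2.17) with $y=\varphi-\varphi_I$ and the constant matrix $\Sigma=\operatorname{sym}(\nabla u\otimes\nabla v)$. The last term of (2.17) integrates to zero on each edge, because $y$ vanishes at the vertices. Stokes' theorem gives
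$$\sum_P\varphi(P)m_P(u,v)=\sum_\tau\int_{\partial\tau}(\nabla\varphi\cdot\mathbf n_E)\,\partial_tu\,\partial_tv-\sum_\tau\int_\tau(\operatorname{cof}\nabla^2\varphi)\nabla u\cdot\nabla v,$$
with the cofactor taken in the plane of $\tau$.

The Euclidean gradient of $\varphi\circ p$ is orthogonal to $\mathbf n$. Hence (2.16) bounds the first sum by a multiple of $\int(h|\nabla_S\varphi|+h^2|\nabla_S^2\varphi|)|\nabla u||\nabla v|$. For unit $e,e'$ in the plane of $\tau$, the chain rule and (2.9) give
$$\nabla^2\varphi(e,e')=\nabla_S^2\varphi(\mathbf Pe,\mathbf Pe')+O(h|\nabla_S\varphi|+h^2|\nabla_S^2\varphi|).$$
The second sum therefore equals $\mathfrak B(\varphi;u,v)$ up to the same error. Finally, use (3.7) and replace $\varphi(P)$ by $\varphi(x)$ on $\Omega_P$. ∎

### 5.2. Projection

On an irregular mesh, $\Delta_PI_hu$ need not approximate $\Delta_Su(P)$. We therefore compare $u_h$ with a projection of $u$, whose error must be controlled near $\partial D$.

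Put $\Gamma=\Gamma_{20h}$ and $\omega=(1+\operatorname{dist}(\cdot,\partial D)/h)^{-3/4}$, with $\omega=0$ if $D=S$. Summing (2.5) over dyadic strips gives
$$\|\omega y\|_0\lesssim h^{1/2}\|y\|_1.\tag{5.3}$$
Let $\Pi_h:H^1(S)\to\mathcal V_h/\mathbb R$ be the Ritz projection for the Dirichlet form of $S$. The next proof follows the local energy method of [17], but uses only (2.8).

**Lemma 5.3.** *For $U\in H^1(S)$, we have $\|\omega\nabla_S\Pi_hU\|_0\lesssim\|\omega\nabla_SU\|_0$.*

*Proof.* Let $\delta=Mh$, with $M\ge4$ to be fixed. Take a maximal $\delta$-separated set $\{x_k\}\subset S$. Put $B_k=B(x_k,\delta)$, $B_k^*=B(x_k,3\delta)$ and $d_{kn}=1+\operatorname{dist}(x_k,x_n)/\delta$.

Fix $k$. Let $y=\Pi_hU-\langle\Pi_hU\rangle_{B_k^*}$, and let $e=U-\Pi_hU$ be normalized to have mean zero on $B_k^*$. Let $\eta\ge0$ equal one on $B_k$, be supported in $B(x_k,2\delta)$, and satisfy $|\nabla_S^j\eta|\lesssim\delta^{-j}$. By (2.8) and Poincaré's inequality,
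$$|\eta y-I_h(\eta y)|_1\lesssim M^{-1}|y|_{1,B_k^*}.$$
Testing the Ritz equation with $I_h(\eta y)$ gives
$$|y|_{1,B_k}^2\lesssim|y|_{1,B_k^*}\big(M^{-1}|y|_{1,B_k^*}+|U|_{1,B_k^*}+\delta^{-1}\|e\|_{0,B_k^*}\big).\tag{5.4}$$

Let $-\Delta_S\psi=e\mathbf 1_{B_k^*}/\|e\|_{0,B_k^*}$. The right side has mean zero, and the Green function satisfies $|\nabla_x^j\nabla_{x'}\mathcal G(x,x')|\lesssim\operatorname{dist}(x,x')^{-1-j}$. Using this for distant balls and $H^2$ regularity for nearby ones, we get $\|\nabla_S\psi\|_{1,B_n^*}\lesssim d_{kn}^{-3}$. Galerkin orthogonality and (2.8) then yield
$$\delta^{-1}\|e\|_{0,B_k^*}=\delta^{-1}\int_S\nabla_Se\cdot\nabla_S(\psi-I_h\psi)\lesssim M^{-1}\sum_nd_{kn}^{-3}|e|_{1,B_n}.\tag{5.5}$$

Let $\omega_\delta$ be the weight $\omega$ with $\delta$ in place of $h$. Then $\omega_\delta(x_k)\le d_{kn}^{3/4}\omega_\delta(x_n)$ and $\sum_nd_{kn}^{-9/4}\lesssim1$. Insert (5.5) in (5.4), multiply by $\omega_\delta(x_k)^2$, and sum over $k$. Schur's test gives
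$$\|\omega_\delta\nabla_S\Pi_hU\|_0\lesssim M^{-1}\|\omega_\delta\nabla_S\Pi_hU\|_0+\|\omega_\delta\nabla_SU\|_0,$$
with a constant independent of $M$. Fix $M$ large enough to absorb the first term. The weights $\omega_\delta$ and $\omega$ are then comparable. ∎

Let $W_h$ be the span of the eigenfunctions of $-\Delta_S$ with eigenvalue at most $h^{-2}$, and let $Q_h$ be the $L^2$ projection onto it. Then
$$\|w\|_4\lesssim h^{-1}\|w\|_3\quad(w\in W_h),\qquad\|u-Q_hu\|_j\lesssim h^{k-j}\|u\|_k\quad(0\le j\le k\le4).\tag{5.6}$$
For $w\in W_h$, put $g=\Delta_Sw$ and $\bar g=\sum_PA_Pg(P)/\sum_PA_P$. Define $w_h\in\mathcal V_h$ by
$$L_Pw_h=A_P\big(g(P)-\bar g\big)\quad\forall P\in\mathcal N_h,\qquad\int_S(w_h-w)=0.$$

**Lemma 5.4.** *If $w\in W_h$ and $\|w\|_3\le1$, then*
$$\|w-w_h\|_1\lesssim h,\qquad\|\omega\nabla_S(w-w_h)\|_0\lesssim h^{3/2},\tag{5.7}$$
$$\sum_PA_P|\Delta_Pw_h-g(P)|^2\lesssim\rho^2,\qquad\sum_{P\in\Gamma}H_P(w_h,w_h)\lesssim\rho.\tag{5.8}$$

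*Proof.* By (2.8) and (5.6), $g_I=I_hg$ satisfies $\|g_I\|_1\lesssim1$ and $\|g-g_I\|_0\lesssim h$. Since $\int_Sg=0$, (2.12) gives $|\bar g|\lesssim h$.

Let $v\in\mathcal V_h$ satisfy $\sum_PA_Pv(P)=0$. By (2.12) and Poincaré's inequality, $|\int_Sv|\lesssim h|v|_1$. We have
$$\sum_PA_Pg(P)v(P)=\sum_E\mu_E\big(\langle g_Iv\rangle_E+\tfrac16|E|^2\partial_tg_I\,\partial_tv\big),$$
and the second part is $O(h^2|v|_1)$ by (2.11). Applying (2.12) to the first part gives
$$\int_{S_h}\nabla w_h\cdot\nabla v=\int_{S_h}\Big(-g_Iv+\tfrac12\nabla(b_hg_I)\cdot\nabla v+\tfrac12v\,\nabla b_h\cdot\nabla g_I\Big)+O(h^2|v|_1).$$
In particular, $|w_h|_1\lesssim1$. Passing to $S$, we obtain
$$\int_S\nabla_S\big(w_h-w-\tfrac12b_hg_I\big)\cdot\nabla_Sv=\int_Srv+O(h^2|v|_1),\qquad\|r\|_0\lesssim h.$$

Let $-\Delta_S\zeta=r-\langle r\rangle_S$ with $\|\zeta\|_2\lesssim h$, and put $U=w-I_hw+\frac12b_hg_I+\zeta$. The last identity shows that
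$$|w_h-I_hw-\Pi_hU|_1\lesssim h^2.$$
Clearly $|U|_1\lesssim h$. The weight $\omega$ varies by a bounded factor on each face, so (2.8) and (5.3) give $\|\omega\nabla_SU\|_0\lesssim h^{3/2}$. Lemma 5.3 now proves (5.7). The first bound in (5.8) follows from (3.8), (2.13) and $|\bar g|\lesssim h$.

For the second bound, let $0\le\psi\le1$ equal one on $\Gamma$, be supported in $\Gamma_{30h}$, and satisfy $|\nabla_S^j\psi|\lesssim h^{-j}$. Since each $H_P$ is nonnegative,
$$\sum_{P\in\Gamma}H_P(w_h,w_h)\le\sum_P\psi(P)\tilde A_P(\Delta_Pw_h)^2-\sum_P\psi(P)\tilde m_P(w_h,w_h).$$
The first sum is $O(\rho^2+h)$ by the bound just proved, (2.13) and (2.5).

By (2.5) and (5.7), $|w_h|_{1,\Gamma_{40h}}^2\lesssim h$. Since $\psi^*\lesssim\rho/h$, Lemma 5.2 shows that the second sum is $-\mathfrak B(\psi;w_h,w_h)+O(\rho)$. With $e=w_h-w$, (2.1) gives
$$\mathfrak B(\psi;w_h,w_h)=\mathfrak B(\psi;w,w)+2\mathfrak B(w;\psi,e)+\mathfrak B(\psi;e,e).$$
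The first term is $O(h)$ by (2.2) and (2.5). By (2.5) and (5.7), the other two are $O(h^{1/2}h^{-1}h^{3/2})$ and $O(h^{-2}h^3)$. ∎

### 5.3. Energy error estimate

**Lemma 5.5.** *For $v\in\mathcal V_h$ and any $\hat v\in H^2(S)$, put*
$$N=|\!|\!|v|\!|\!|+\|\hat v\|_2+h^{-1}\|v-\hat v\|_{1,D},$$
$$N_\Gamma=\Big(\sum_{P\in\mathcal N_D\cap\Gamma}H_P(v,v)\Big)^{1/2}+\|\hat v\|_{2,\Gamma}+h^{-1}|v-\hat v|_{1,D\cap\Gamma}.$$
*Then, for every $w\in W_h$,*
$$|a_h(w_h,v)-a(w,\hat v)|\lesssim\big(\rho N+\rho^{1/2}N_\Gamma\big)\|w\|_3.\tag{5.9}$$

*Proof.* Assume $\|w\|_3=1$. Write $X\simeq Y$ when $|X-Y|\lesssim\rho N+\rho^{1/2}N_\Gamma$. Put $e=w_h-w$ and $e'=v-\hat v$. By (2.5) and (5.7),
$$\|w\|_{2,\Gamma}+|w_h|_{1,\Gamma}+h^{-1}|e|_{1,\Gamma}\lesssim h^{1/2},\qquad|\hat v|_{1,\Gamma}+|v|_{1,D\cap\Gamma}\lesssim h^{1/2}N.\tag{5.10}$$

The zero-order terms of the two forms differ by $O(hN)$. Let $0\le\chi\le1$ equal one on $D\setminus\Gamma_{10h}$, be supported in $D\setminus\Gamma_{5h}$, and satisfy $|\nabla_S^j\chi|\lesssim h^{-j}$. Put $\varphi=\chi\beta$. The parts of both forms with weight $(1-\chi)\beta$ are $O(\rho^{1/2}N_\Gamma)$, by (3.9), (5.8) and (5.10). In view of (3.5) and (2.2), it remains to prove
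$$\sum_P\varphi(P)\tilde A_P\,\Delta_Pw_h\,\Delta_Pv\simeq\int_S\varphi\,\Delta_Sw\,\Delta_S\hat v,\tag{5.11}$$
$$\sum_P\varphi(P)\tilde m_P(w_h,v)\simeq-\mathfrak B(\varphi;w,\hat v)+\int_S\varphi K\,\nabla_Sw\cdot\nabla_S\hat v.\tag{5.12}$$

*Proof of (5.11).* The function $y=I_h(\varphi g)$ is supported in $D$. By (5.8), (3.8) and (2.13), the left side of (5.11) is
$$\sum_Py(P)L_Pv+O(\rho N)=-\int_{S_h}\nabla y\cdot\nabla v+O(\rho N).$$
By (2.5), (2.8) and (5.6),
$$\|y-\varphi g\|_{0,\Gamma}+h|y|_{1,\Gamma}\lesssim h^{1/2},\qquad\|y-\varphi g\|_{0,S\setminus\Gamma}+h|y|_{1,S\setminus\Gamma}\lesssim h.$$
Splitting each error between $\Gamma$ and its complement, we conclude that
$$-\int_{S_h}\nabla y\cdot\nabla v\simeq-\int_S\nabla_Sy\cdot\nabla_S\hat v=\int_Sy\,\Delta_S\hat v\simeq\int_S\varphi g\,\Delta_S\hat v.$$

*Proof of (5.12).* Apply Lemma 5.2. The function $\varphi^*$ is supported in $D$. It is $O(\rho/h)$ on $\Gamma$ and $O(\rho)$ elsewhere. By (5.10), the error in (5.2) is $O(\rho N)$. Next, (2.1) gives
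$$\mathfrak B(\varphi;w_h,v)-\mathfrak B(\varphi;w,\hat v)=\mathfrak B(\hat v;\varphi,e)+\mathfrak B(w;\varphi,e')+\mathfrak B(\varphi;e,e').$$
Outside $\Gamma$, the three integrals on the right are $O(hN)$. On $\Gamma$, they are bounded by multiples of
$$N_\Gamma\cdot h^{-1}\cdot h^{3/2},\qquad h^{1/2}\cdot h^{-1}\cdot hN_\Gamma,\qquad h^{-2}\cdot h^{3/2}\cdot hN_\Gamma,$$
each of which equals $h^{1/2}N_\Gamma$.

Finally, put $G=\varphi\nabla_Sw\cdot\nabla_S\hat v$. By (5.10), $\|G\|_{W^{1,1}}\lesssim N$. Lemma 5.1 gives
$$\int_S\varphi K_h\nabla_Sw_h\cdot\nabla_Sv=\int_SK_hG+O(\kappa hN)=\int_SKG+O(\rho N).\quad∎$$

**Theorem 5.6.** *Let $D$ be smooth. Set $s=1$ if $D=S$ and $s=\frac12$ otherwise. Let $u$ and $u_h$ solve (2.3) and (3.6), and let $w=Q_hu$. Then*
$$|\!|\!|u_h-w_h|\!|\!|\lesssim\rho^s\|l\|.\tag{5.13}$$
*If $l=(f,\cdot)_D$, then also*
$$\Big(\sum_{P\in\mathcal N_h\cap D}A_P|\Delta_Su(P)-\Delta_Pu_h|^2\Big)^{1/2}\lesssim\rho^s\|f\|_{0,D}.\tag{5.14}$$

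*Proof.* First let $w\in W_h$ be arbitrary. Put $v=u_h-w_h$ and take $\hat v$ from Theorem 4.2, so that $N_\Gamma\lesssim N\lesssim|\!|\!|v|\!|\!|$. If $D=S$, then $N_\Gamma=0$. We have
$$a_h(v,v)=l(v-\hat v)+a(u-w,\hat v)+\big[a(w,\hat v)-a_h(w_h,v)\big].\tag{5.15}$$
Lemma 5.5 gives, on every Lipschitz domain,
$$|\!|\!|u_h-w_h|\!|\!|\lesssim h\|l\|+\|u-w\|_{2,D}+\rho^s\|w\|_3.\tag{5.16}$$
For $w=Q_hu$, (5.13) follows from (2.4) and (5.6).

If $l=(f,\cdot)_D$, then (2.13), (2.8) and (5.6) give
$$\sum_PA_P|\Delta_S(u-w)(P)|^2\lesssim\|I_h\Delta_S(u-w)\|_1^2\lesssim h^2\|u\|_4^2.$$
Combining this with (5.8), (3.9) and (5.13) proves (5.14). ∎

### 5.4. $H^1$ error estimate

Duality recovers the half order lost in the boundary strip. This gives our main result.

**Theorem 5.7.** *Let $u$ and $u_h$ solve (2.3) and (3.6). If $D$ is smooth, then*
$$\|u-u_h\|_{1,D}\le C(1+\kappa)\,h\,\|l\|,\tag{5.17}$$
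*where $C$ depends only on $S$, $D$, $\beta$ and $\nu$. If $D$ is any Lipschitz domain, then $\|u-u_h\|_{1,D}\le\varepsilon(\rho)\|l\|$, where the function $\varepsilon$ is independent of the mesh and of $l$, and $\varepsilon(\rho)\to0$ as $\rho\to0$.*

*Proof.* Let $D$ be smooth and $\|l\|,\|l'\|\le1$. Let $z$ and $z_h$ be the continuous and discrete solutions with load $l'$. Put $w=Q_hu$ and $w'=Q_hz$. Then $l'(u-u_h)=a(u,z)-a_h(u_h,z_h)$, and
$$a(u,z)=a(u-w,z-w')+l(w')+l'(w)-a(w,w'),$$
$$a_h(u_h,z_h)=a_h(u_h-w_h,z_h-w_h')+l(w_h')+l'(w_h)-a_h(w_h,w_h').$$
The first terms on the right are $O(h^2)$ and $O(\rho)$, by (5.6) and (5.13). The load terms differ by $O(h)$, by (5.7).

For the last terms, apply Lemma 5.5 with $v=w_h'$ and $\hat v=w'$. Corollary 4.3, (5.13) and (5.7) give $N\lesssim1$. Lemma 5.4 and (2.5) give $N_\Gamma\lesssim\rho^{1/2}$. Hence $|l'(u-u_h)|\lesssim\rho$, which proves (5.17).

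Now let $D$ be Lipschitz. The embedding $H^1(D)'\subset H^2(D)'$ is compact, so the extended solutions with $\|l\|\le1$ form a precompact set in $H^2(S)$. Given $\epsilon>0$, a fixed spectral truncation therefore gives functions $w$ with $\|u-w\|_2\le\epsilon$ and $\|w\|_3\le C_\epsilon$ for all these solutions. They belong to $W_h$ once $h$ is small. By (5.16), (4.4) and (5.7), $\|u-u_h\|_{1,D}\lesssim\epsilon+C_\epsilon\rho^{1/2}$. ∎

**Corollary 5.8.** *Let $D$ be smooth.*

1. *Let $\lambda_k$ and $\lambda_{k,h}$ be the eigenvalues of $a$ and $a_h$ relative to $(\cdot,\cdot)_D$, in increasing order and with multiplicity. Set $\lambda_{k,h}=\infty$ beyond the last finite one. Then $|\lambda_k^{-1}-\lambda_{k,h}^{-1}|\lesssim\rho$ for all $k$.*
2. *Let $c$ be a bounded bilinear form on $H^1(D)$ such that $a+c$ has trivial kernel on $H^2(D)$. For small $\rho$, the discrete problem with form $a_h+c$ is uniquely solvable on $D_h$, and (5.17) holds with a constant that also depends on $c$.*

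*Proof.* Let $T,T_h:H^1(D)'\to H^1(D)$ be the solution operators. Theorem 5.7 says that $\|T-T_h\|\lesssim\rho$. Both operators are compact and self-adjoint on $L^2(D)$, so Weyl's inequality gives the first claim.

Let $\mathcal Cu=c(u,\cdot)$. The two perturbed problems are $(I+T\mathcal C)u=Tl$ and $(I+T_h\mathcal C)u_h=T_hl$. The first operator is invertible by the Fredholm alternative, and a Neumann series gives the second claim. ∎

### 5.5. Clamped and simply supported edges

Let $D$ be smooth, and declare each component of $\partial D$ free, simply supported or clamped. Let $\mathbf s$ be a smooth extension of the unit tangent of $\partial D$. Near components of the three types, define respectively
$$\mathcal Bv=0,\qquad\mathcal Bv=(v,\mathbf s\cdot\nabla_Sv),\qquad\mathcal Bv=(v,\nabla_Sv).$$
Problem (2.3) is now posed on $V=\{v\in H^2(D):\mathcal Bv=0\text{ on }\partial D\}$, and (2.4) remains valid. We add to $a_h$ the boundary penalty
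$$s_h(u,v)=h^{-2}\int_{D\cap\Gamma_h}\mathcal Bu\cdot\mathcal Bv.$$

**Theorem 5.9.** *For these boundary conditions and the form $a_h+s_h$, the estimates (5.13), (5.14) and (5.17) hold, and so does Corollary 5.8 with $V$ in place of $H^2(D)$.*

*Proof.* Assume $\|l\|\le1$, and put $r_u(v)=a(u,v)-l(v)$ for $v\in H^2(D)$. Since $u\in H^3(D)$, one integration by parts writes $r_u(v)$ as $\int_{\partial D}M\,\partial_nv$ plus a bounded functional on $H^1(D)$. Here $M$ is the normal bending moment. The second functional vanishes on $C_c^\infty(D)$, so
$$r_u(v)=\int_{\partial D}M\,\partial_nv+\langle F,v\rangle_{\partial D},\qquad\|M\|_{L^2(\partial D)}+\|F\|_{H^{-1/2}(\partial D)}\lesssim1.$$
Since $r_u$ vanishes on $V$, we have $M=0$ off the clamped components and $F=0$ on the free ones. Thus $|r_u(v)|\lesssim\|\mathcal Bv\|_{0,\partial D}$. For $v\in\mathcal V_h$ and $\hat v$ from Theorem 4.2, the trace inequality on the strip gives
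$$|r_u(\hat v)|\lesssim h^{-1/2}\|\mathcal B\hat v\|_{0,D\cap\Gamma_h}+h^{1/2}\|\hat v\|_2\lesssim h^{1/2}\big(s_h(v,v)^{1/2}+|\!|\!|v|\!|\!|\big).$$

Since $\mathcal Bu=0$ on $\partial D$, Friedrichs' inequality and (2.5) give $\|\mathcal Bu\|_{0,D\cap\Gamma_h}\lesssim h^{3/2}$. For $w=Q_hu$, we have $\|u-w_h\|_{1,\Gamma_h}\lesssim h^{3/2}$ by (5.6), (5.7) and (2.5). Hence $s_h(w_h,w_h)\lesssim h$.

Identity (5.15) gains $s_h(v,v)$ on the left and $-r_u(\hat v)-s_h(w_h,v)$ on the right. The preceding bounds give
$$|\!|\!|v|\!|\!|^2+s_h(v,v)\lesssim\rho\qquad\text{for }v=u_h-w_h.$$
This proves (5.13), and (5.14) follows as before.

In the duality argument, the additional terms are $s_h(u_h-w_h,z_h-w_h')$, $s_h(w_h,w_h')$, $r_u(w'-z)$ and $r_z(w-u)$. The first is $O(\rho)$ and the others are $O(h)$. This proves (5.17), from which Corollary 5.8 follows unchanged. ∎

## 6. Examples

### 6.1. Example 1: arbitrary points in the plane

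Let $D\subset\mathbb R^2$ be smooth and bounded. Let $X$ be any finite set such that every point of a fixed neighborhood of $\overline D$ lies within distance $h$ of $X$. Near $D$, every Delaunay triangulation of $X$ has circumradii at most $h$. Adding points away from $D$ extends it to a flat torus without changing the scheme. Since $\kappa=0$,
$$\|u-u_h\|_{1,D}\le Ch\|l\|,$$
with $C$ independent of $X$.

On a square grid of spacing $h_0$ cut by parallel diagonals, (3.5) reduces to the classical energy
$$H_P(v,v)=h_0^2\big[(\delta_{xx}v)^2+(\delta_{yy}v)^2+(\delta_{xy}^+v)^2+(\delta_{xy}^-v)^2\big].$$
Here $\delta_{xy}^\pm$ are the mixed difference quotients on the two squares whose diagonals contain $P$.

### 6.2. Example 2: unstructured surface meshes

The bound for $|\gamma_\tau|_*$ in the proof of Lemma 5.1 gives $|K_P|\lesssim\max_{\tau\subset\Omega_P}R_\tau^2$. By (2.11), $A_P\ge\frac14\min_jr_j^2\,|\phi_P|_{1,S_h}^2$. Hence $\kappa$ is bounded on every shape-regular family of Delaunay meshes, and the $H^1$ error is $O(h)$ without any symmetry or quasi-uniformity. Degenerating families are covered whenever $\rho\to0$. This holds, for instance, if $h^{-3}\min_P\min\{A_P,|\Omega_P|\}\to\infty$.

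For shape-regular meshes, the Delaunay condition can be replaced by $A_P\ge c|\Omega_P|$. The constants then also depend on $c$ and on the shape regularity. Indeed, apart from ensuring $A_P>0$, the sign of $\mu_E$ was used only in (2.13), in Step 1 of Lemma 4.1, and in the application of (2.11) in Lemma 5.4. In each place, the bound $|\mu_E|\le C|\tau|$ for $E\subset\partial\tau$ serves instead.

### 6.3. Example 3: the biharmonic equation on a closed surface

Take $D=S$, $\beta=1$, $\nu=0$ and
$$c(u,v)=\int_S(K\,\nabla_Su\cdot\nabla_Sv-uv)+\int_Su\int_Sv.$$
By (2.2), $(a+c)(u,v)=\int_S\Delta_Su\,\Delta_Sv+\int_Su\int_Sv$. For a load $f$ of mean zero, this is the problem $\Delta_S^2u=f$, $\int_Su=0$, studied in [2]. Corollary 5.8 gives the $H^1$ error $O(\rho)$ with no hypothesis on gradient recovery.

## 7. Conclusion

Vertex values and a two-ring stencil suffice to solve the Kirchhoff plate problem on a curved surface with each of the three classical boundary conditions. The method is stable and optimally convergent in $H^1$ on Delaunay meshes of bounded discrete curvature, whatever the shape of the triangles.

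Some limitations remain. With a boundary, we obtain only order $h^{1/2}$ in the energy norm, and the mesh must extend two layers beyond the domain. We do not prove a second-order $L^2$ estimate. On curved surfaces, we do not know whether the dependence on $\kappa$ can be removed. No numerical experiments are reported here.
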